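\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Real moduli of stable bundles via matrix divisors]{Matrix divisors and real components of moduli spaces of stable bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}^{\,r,d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\eps}{\varepsilon}
\newcommand{\os}[1]{\overline{\sigma^*#1}}
\renewcommand{\phi}{\varphi}

\begin{document}

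\begin{abstract}
We give a short proof of Schaffhauser's count of the connected components of the real locus of the moduli space of stable bundles on a real algebraic curve. A bundle is described by finitely many points of the curve, with a hyperplane above each of them, and we join two bundles by moving these data. Neither gauge theory nor the topological classification of real and quaternionic bundles is needed. The proof covers every case in which the published count is correct. In the remaining case (genus $2$, rank $2$, even degree), we show that there are $3$, $3$, $6$ or $15$ components, instead of $2$, $2$, $3$ or $5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,\sigma)$ be a real algebraic curve, by which we mean a compact connected Riemann surface with an anti-holomorphic involution. We assume throughout that its genus $g$ is at least $2$. The fixed-point set $M^\sigma$ consists of $k$ circles $\gamma_1,\dots,\gamma_k$, which form the boundary of the connected surface $M/\sigma$, and Harnack's theorem says that $k\leq g+1$. Let $\N$ be the moduli space of stable holomorphic bundles of rank $r\geq1$ and degree $d$ on $M$. The map $E\mapsto\os{E}$ is a real structure on this smooth variety, and we study its fixed-point set $\N(\R)$, in the Euclidean topology. The connected components of that set were counted by Gross and Harris for $r=1$ (\cite{GH}), and by Schaffhauser for arbitrary $r$ (\cite{Sch}, Theorem 1.1). Our purpose is to give an elementary proof of the latter result. We call $(g,r,d)$ \textbf{exceptional} if $g=r=2$ and $d$ is even.

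\begin{theorem}[\cite{Sch}]\label{main}
Suppose that $(g,r,d)$ is not exceptional.
\begin{enumerate}
\item Let $k>0$.
\begin{enumerate}
\item For $r$ odd, $\N(\R)$ has $2^{k-1}$ connected components, all homeomorphic to one another.
\item For $r$ even and $d$ odd, it has $2^{k-1}$ connected components.
\item For $r$ and $d$ even, it has $2^{k-1}+1$ connected components.
\end{enumerate}
\item Let $k=0$.
\begin{enumerate}
\item For $r(g-1)$ and $d$ even, $\N(\R)$ has two connected components, which are homeomorphic if $g$ is odd.
\item For $r(g-1)$ even and $d$ odd, it is empty.
\item For $r(g-1)$ odd, it is non-empty and connected.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent The statement in \cite{Sch} does not exclude the exceptional case, where it gives $2,2,3,5$ components for $k=0,1,2,3$. That part of the statement is false for every real curve of genus $2$, and we replace it with the following.

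\begin{theorem}\label{exceptional}
If $(g,r,d)$ is exceptional, then $\N(\R)$ has $3,3,6,15$ connected components for $k=0,1,2,3$ respectively.
\end{theorem}

\noindent The Harnack-type bound of \cite{Sch} is amended accordingly.

\begin{corollary}
The space $\N(\R)$ has at most $2^g+1$ connected components, unless $(g,r,d)$ is exceptional and $k\geq2$.
\end{corollary}

\noindent The proof in \cite{Sch} uses Donaldson's form of the Narasimhan--Seshadri theorem and the convergence of the Yang--Mills flow. It also takes from Biswas, Huisman and Hurtubise (\cite{BHH}) the topological classification of real and quaternionic bundles and a computation of Morse indices. The most recent treatment that we know, by Schaffhauser and Scognamiglio (\cite{SS}, Section 3), is gauge-theoretic as well. It proves connectedness for \textit{semi-stable} bundles of fixed topological type by stratifying the space of connections. A remark there passes to stable bundles, for $g>2$ or $r>2$, by means of results of Daskalopoulos and Uhlenbeck, and sets the case $g=r=2$ apart. Theorem \ref{exceptional} does not conflict with the results on semi-stable bundles: the extra components are separated by walls of strictly semi-stable ones.

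Our proof of Theorem \ref{main} has two steps. We first ignore stability and join two bundles by an explicit path of subsheaves of a fixed bundle (Proposition \ref{path}). This replaces the topological classification. We then push the path off the non-stable locus, using one Riemann--Roch estimate for unstable and strictly semi-stable bundles alike (Proposition \ref{codim}). This replaces the analysis. From moduli theory we use only the textbook facts over $\C$ recalled in Subsection \ref{quot}, and the case $r=1$ is proved along with the others.

Several of the ideas are borrowed. Subsheaves of full rank are Weil's matrix divisors (\cite{Weil}), and the use of a growing sequence of their Quot schemes in place of the space of connections is due, over an algebraically closed field, to Bifet, Ghione and Letizia (\cite{BGL}). Moving real divisors is the classical method in rank one (see \cite{GH}), and the estimate in Proposition \ref{codim} is of a standard kind (compare \cite{LP}). The homeomorphisms between components are those of \cite{Sch}.

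\section{Discrete invariants of bundles on a real curve}

The results of this section are known (\cite{BHH}, \cite{Sch}). We include their short proofs; the arguments for the sign and for the parity of a quaternionic bundle are those of \cite{BHH}.

\subsection{The type of a bundle}

\begin{definition}[Sign and type]
A bundle of \textbf{sign} $\eps\in\{1,-1\}$ is a holomorphic vector bundle $E$ on $M$ with an anti-holomorphic, fibrewise antilinear lift $\tau$ of $\sigma$ such that $\tau^2=\eps\,\Id$. It is called \textbf{real} if $\eps=1$ and \textbf{quaternionic} if $\eps=-1$. Its \textbf{type} is the pair $(\eps,w)$, where $w\in(\Z/2\Z)^k$ lists the first Stiefel--Whitney classes of the bundles $E^\tau\to\gamma_j$ if $\eps=1$, and $w=0$ if $\eps=-1$.
\end{definition}

\noindent Signs multiply under tensor product. Stability will always refer to the underlying holomorphic bundle.

Each point $[E]$ of $\N(\R)$ has a well-defined type. Indeed, an isomorphism $\os{E}\simeq E$ gives an antilinear lift $\tau$ of $\sigma$, unique up to a scalar because $E$ is simple. The scalar $\tau^2$ commutes with $\tau$, so it is real, and $(\lambda\tau)^2=|\lambda|^2\tau^2$. Thus we can arrange that $\tau^2=\eps\,\Id$ for exactly one sign $\eps$. The remaining choices $e^{i\theta}\tau=e^{i\theta/2}\tau e^{-i\theta/2}$ are conjugate to one another, so they give the same $w$.

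If $D$ is a $\sigma$-invariant divisor, then $\cO(D)$ is a real line bundle. Along $\gamma_j$, its canonical meromorphic section changes sign exactly at the points of odd multiplicity, so
\begin{equation}\label{parity}
w_j(\cO(D))\equiv\deg(D|_{\gamma_j})\pmod 2.
\end{equation}
We fix $p\in M$ and write $E(n)=E\otimes\cO(np+n\sigma(p))$. This bundle has the same type as $E$, and it contains $E$ as an invariant subsheaf when $n\geq0$.

\subsection{The types that occur}

\begin{proposition}\label{types}
Fix the rank $r$ and the degree $d$.
\begin{enumerate}
\item There is a bundle of type $(1,w)$ if and only if $w_1+\dots+w_k\equiv d\pmod2$.
\item There is a quaternionic bundle if and only if $d\equiv r(g-1)\pmod 2$ and, in case $k>0$, $r$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A real bundle has the same $w$ and $d$ as its determinant $L$. For large $n$, the space $H^0(L(n))$ contains a non-zero invariant section, so $L\simeq\cO(D)$ for an invariant divisor $D$. The non-real points of $D$ come in pairs, so \eqref{parity} gives the congruence. Conversely, the bundles $\cO(D)\oplus\cO^{r-1}$ realise all its solutions.

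(2) A complex vector space with an antilinear map of square $-1$ has even dimension. Applied to $H^0(E)$, $H^1(E)$ and the fibres over $M^\sigma$, this shows with Riemann--Roch that the conditions are necessary. Assume that they hold. If $r$ is even, so is $d$, and we take $F\oplus\os{F}$, with $F$ of rank $r/2$ and degree $d/2$, and $\tau(u,v)=(-v,u)$. If $r$ is odd, then $k=0$. It is then enough to find one quaternionic line bundle $L$: we have $\deg L\equiv g-1\pmod 2$, so we can tensor $L$ with a real bundle of rank $r$ and even degree $d-r\deg L$.

The existence of $L$ goes back to Witt (\cite{Witt}), and can be seen as follows. A smooth map $h:M\to\R^3$ with $h\circ\sigma=-h$ is a section of a rank $3$ bundle on the surface $M/\sigma$, so it can be chosen nowhere zero. Then $h/|h|:M\to S^2=\CP^1$ intertwines $\sigma$ with the antipodal map. The latter lifts to the tautological line bundle as $(z_0,z_1)\mapsto(-\bar z_1,\bar z_0)$, which has square $-1$. Pulling back gives a smooth line bundle $L$ with an antilinear lift $\tau$ of square $-1$. The average of a Dolbeault operator on $L$ and its $\tau$-conjugate defines a holomorphic structure for which $\tau$ is anti-holomorphic.
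\end{proof}

\section{The matrix divisor approach}

\subsection{Spaces of subsheaves}\label{quot}

We use the following standard facts (\cite{HL}, \cite{LP}), together with the existence of relative Quot schemes.
\begin{itemize}
\item The variety $\N$ is smooth, with tangent space $H^1(\End\,E)$ at $[E]$. In an algebraic family of bundles, the stable members form a Zariski open set. The classifying map from that set to $\N$ is a morphism, whose differential is the Kodaira--Spencer map.
\item If $V$ is a bundle of rank $r$, its subsheaves $E$ of rank $r$ and degree $d$ form a family of vector bundles parametrised by a projective scheme $Q(V)$. This scheme has tangent space $\Hom(E,V/E)$ at $E$, and it is smooth because $H^1(E^*\otimes V/E)=0$. The Kodaira--Spencer map is, up to sign, the first arrow of the exact sequence
$$\Hom(E,V/E)\longrightarrow H^1(\End\,E)\longrightarrow H^1(E^*\otimes V).$$
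\end{itemize}
In particular, the Kodaira--Spencer map is surjective on the Zariski open set
$$U(V)=\{E\in Q(V)\ :\ H^1(E^*\otimes V)=0\}.$$

Suppose now that $V$ has sign $\eps$. As $-\Id$ preserves every subsheaf, $E\mapsto\tau(E)$ is a real structure on $Q(V)$ and on $U(V)$, for either value of $\eps$. We denote the fixed-point sets by $Q_\R(V)$ and $U_\R(V)$. They are manifolds of real dimension $\dim_\C Q(V)$, and they parametrise continuous families of bundles of sign $\eps$. The type is therefore locally constant on them.

\begin{proposition}\label{path}
Let $E_0$ and $E_1$ be bundles of rank $r$, degree $d$ and the same type $(\eps,w)$. Then there are a bundle $V$ of sign $\eps$ and a path in $U_\R(V)$ whose endpoints are equivariantly isomorphic to $E_0$ and $E_1$.
\end{proposition}

\begin{proof}
It suffices to find such a path in $Q_\R(V)$. Indeed, the open sets
$$\{E\in Q(V):H^1(E^*\otimes V(n))=0\}$$
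increase with $n$ and cover the compact space $Q(V)$, so $Q(V)\subset U(V(n))$ for large $n$.

Take $V=\cO(n)^{\oplus r}$ if $\eps=1$, and $V=E_0(n)$ if $\eps=-1$. Choose $n$ so large that, for $E=E_0$ and for $E=E_1$, the global sections of $E^*\otimes V$ generate its $1$-jets at every point. For $\phi\in\Hom(E,V)$, the vanishing of $\det\phi$ to order at least $2$ at a given point is then a condition of codimension $2$. Since $M$ is a curve, $\det\phi$ has only simple zeros for $\phi$ in a dense Zariski open set. As $E$ and $V$ have the same sign, $\phi\mapsto\tau\phi\tau^{-1}$ is an antilinear involution of $\Hom(E,V)$. Its fixed subspace is Zariski dense, so we may take $\phi$ to be equivariant as well. Then $\phi$ identifies $E$ with the subsheaf
$$\{s\in V\ :\ s(x)\in H_x\ \text{for all}\ x\in D\}.$$
Here $D$, the zero set of $\det\phi$, is an invariant set of $\ell=\deg V-d$ points, and the hyperplanes $H_x=\phi(E_x)\subset V_x$ satisfy $H_{\sigma(x)}=\tau(H_x)$. Conversely, any such data define a point of $Q_\R(V)$, which depends continuously on them.

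Assume that $\eps=-1$. Then $D$ contains no real point $x$, since the line $V_x/H_x$ cannot carry an antilinear map of square $-1$. So the data form a fibre bundle, with fibre $(\CP^{r-1})^{\ell/2}$, over the space of configurations of $\ell/2$ distinct points in the interior of $M/\sigma$. That interior is a connected surface, so the space of data is path-connected.

Assume that $\eps=1$. Keeping $D$ fixed, move every $H_x$ to the first coordinate hyperplane. This takes one path in $\RP^{r-1}$ for each real point, and one in $\CP^{r-1}$ for each conjugate pair. We arrive at the subsheaf
$$\big(\cO(-D)\oplus\cO^{r-1}\big)(n)\subset V.$$
By \eqref{parity}, the number of points of $D$ on $\gamma_j$ has parity $w_j$. The displayed subsheaf is defined for every invariant effective divisor $D$ of degree $\ell$, reduced or not, and depends continuously on it. Two points on the same circle can be brought together and then separated into a conjugate pair. So $D$ can be moved to a divisor
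$$\sum_{j\,:\,w_j=1}x_j+\sum_i\big(y_i+\sigma(y_i)\big),\qquad x_j\in\gamma_j,\quad y_i\in M.$$
The divisors of this form and of degree $\ell$ make up a path-connected set, which is the same for $E_0$ and $E_1$.
\end{proof}

\subsection{The non-stable locus}

\begin{proposition}\label{codim}
The Zariski closed subset $Z\subset U(V)$ of non-stable bundles has codimension at least $1$, and at least $2$ if $(g,r,d)$ is not exceptional.
\end{proposition}

\begin{proof}
Consider the pairs $(E,F)$, where $E\in U(V)$ and $F\subset E$ is a sub-bundle of rank $s$ and degree $e$, with $0<s<r$ and $re\geq sd$. They are parametrised by countably many irreducible varieties $R$, namely the reduced components of open subsets of relative Quot schemes, and $Z$ is the union of the images of these varieties.

By generic smoothness, the dimension of the image of $R$ is the rank of the differential of $R\to U(V)$ at a general point $(E,F)$. Along a vector in the image of this differential, $F$ extends to the first-order deformation of $E$, which therefore has block triangular transition matrices. So the vector is killed by the composite
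$$T_EU(V)\longrightarrow H^1(\End\,E)\longrightarrow H^1(F^*\otimes E/F).$$
The first arrow is onto by the definition of $U(V)$, and the second because $H^2$ vanishes on a curve. By Riemann--Roch, the image of $R$ has codimension at least
$$h^1(F^*\otimes E/F)\ \geq\ s(r-s)(g-1)+(re-sd).$$
The right-hand side is positive, and it equals $1$ only if $g=r=2$ and $d=2e$.
\end{proof}

\subsection{Counting the components}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t=(\eps,w)$ be one of the types listed in Proposition \ref{types}, and let $N_t$ be the set of points of type $t$ in $\N(\R)$. These sets partition $\N(\R)$. We show that each is open, non-empty and connected.

Let $V$ have sign $\eps$. Stratifying $Z$ by its successive singular loci and taking fixed points, we see from Proposition \ref{codim} that the closed set $Z\cap U_\R(V)$ is a finite union of submanifolds of $U_\R(V)$ of codimension at least $2$. Hence, for each connected component $C$ of $U_\R(V)$, the set $C\setminus Z$ is open, non-empty and connected. The classifying map $U(V)\setminus Z\to\N$ is a submersion that commutes with the real structures, so it restricts to a submersion between the fixed-point sets. The image of $C\setminus Z$ in $\N(\R)$ is therefore open, non-empty and connected, and its points all have the type of $C$.

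By Proposition \ref{path}, any two bundles of type $t$, distinct or not, occur in one such $C$. So $N_t$ is non-empty, and any two of its points lie in a connected open subset of $\N(\R)$ contained in $N_t$. Thus the $N_t$ are the connected components.

It remains to read off their number from Proposition \ref{types}. If $k>0$, there are $2^{k-1}$ real types, and there is a quaternionic type exactly when $r$ and $d$ are even. If $k=0$, there is a real type exactly when $d$ is even, and a quaternionic type exactly when $d\equiv r(g-1)\pmod2$. This gives the six counts.

Finally, tensoring with a point of $\Pic^0(\R)$ is a homeomorphism of $\N(\R)$. A real line bundle of degree $0$ may have any invariant $w'$ with $\sum w'_j=0$, and it changes the type $(1,w)$ into $(1,w+rw')$. So these homeomorphisms permute the components transitively in case (1a). If $k=0$ and $g$ is odd, there is a quaternionic line bundle of degree $0$, and it exchanges the two components in case (2a).
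\end{proof}

\section{Rank two bundles in genus two}

This section is needed only for Theorem \ref{exceptional}. Let $g=r=2$, with $d$ even. By Proposition \ref{types}, $\Pic^1(\R)$ is non-empty, so after tensoring with a line bundle we may assume that $d=0$. Let $J$ be the Jacobian of $M$, and write $\bar L=\os{L}$. By Theorem \ref{main} in rank one, the group $G=J(\R)$ has $m$ components, where $m=1,1,2,4$ for $k=0,1,2,3$. Its identity component $G_0$ is a two-dimensional torus, and we set $\Gamma=\{\eta\in G_0:\eta^2=\cO\}$.

\subsection{The Kummer quartic}

We use the following classical description, which reduces to the case $\Lambda=\cO$ on tensoring with a square root of $\Lambda^{-1}$.

\begin{theorem}[Narasimhan and Ramanan, \cite{NR}]
For $\Lambda\in J$, the moduli space $P_\Lambda$ of semi-stable bundles of rank $2$ and determinant $\Lambda$ is isomorphic to $\CP^3$. The map $L\mapsto L\oplus\Lambda L^{-1}$ identifies the quotient of $J$ by the involution $\iota:L\mapsto\Lambda L^{-1}$ with the non-stable locus $K\subset P_\Lambda$. This locus is a quartic surface, smooth away from the sixteen nodes given by $L^2=\Lambda$.
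\end{theorem}

\noindent Let $\Lambda\in G$. The real structure of $P_\Lambda$ fixes the point $\cO\oplus\Lambda$, so it is the usual conjugation in suitable coordinates. Thus $P_\Lambda(\R)=\RP^3$, and $K$ is the zero set of a real quartic form $f$, whose sign is well defined on $\RP^3$. We call the connected components of $\RP^3\setminus K$ \textbf{chambers}.

The point $L\oplus\Lambda L^{-1}$ is real if and only if $L$ belongs to $G$ or to $B=\{L:L\bar L=\Lambda\}$. The homomorphism $L\mapsto L\bar L$ maps $J$ onto $G_0$. So $B$ is empty if $\Lambda\notin G_0$, and is a coset of a closed two-dimensional subgroup otherwise. We call the image in $K$ of a connected component of $G$ or of $B$ a \textbf{wall}. Each such component is a torus, which $\iota$ either moves off itself or maps to itself by a point reflection. Hence each wall is homeomorphic to a torus or a sphere. Distinct walls can only meet at nodes, because $L^2=\Lambda$ on $G\cap B$. The group $\Gamma$ acts on $P_\Lambda$ by tensor product, permuting the chambers and the walls.

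\begin{proposition}\label{tree}
The number of $\Gamma$-orbits of chambers is one more than the number of $\Gamma$-orbits of walls.
\end{proposition}

\begin{proof}
With its nodes removed, a wall is a connected smooth surface across which $f$ changes sign. So it borders one positive and one negative chamber. This defines a graph whose vertices are the chambers and whose edges are the walls. The graph is connected, since paths in $\RP^3$ can be made to avoid the nodes and to cross the walls transversally. It has no cycle, for a cycle would give a loop crossing some wall exactly once, whereas a wall is a closed orientable surface and $H_2(\RP^3;\Z)=0$. So the graph is a finite tree.

We claim that $\Gamma$ preserves the sign of $f$. A non-trivial $\eta\in\Gamma$ acts through a real matrix $A$ with $A^2=\pm\Id$, and $f\circ A=cf$ for some constant $c$. Over $\C$, the matrix $A$ has an eigenspace of dimension at least $2$, so $\eta$ has infinitely many fixed points in $P_\Lambda$. Only finitely many lie on $K$, as these satisfy $L^2=\Lambda\eta$. So $A$ has an eigenvector at which $f\neq0$. Its eigenvalue is a fourth root of unity, whence $c=1$.

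It follows that $\Gamma$ reverses no edge. As it preserves the centre of the tree, it fixes a vertex $v$. Sending every other vertex to the first edge on its path to $v$ is an equivariant bijection onto the set of edges.
\end{proof}

\subsection{The corrected count}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Choose one $\Lambda$ in each component of $G$, taking $\Lambda=\cO$ in $G_0$. The map
$$G_0\times(P_\Lambda(\R)\setminus K)\longrightarrow\{E\in\mathcal{N}^{\,2,0}(\R):\det E\in\Lambda G_0\},\qquad(L,E)\longmapsto L\otimes E,$$
is a Galois covering with group $\Gamma$, being the pull-back under $\det$ of the covering $G_0\to\Lambda G_0$, $L\mapsto\Lambda L^2$. So the components of $\mathcal{N}^{\,2,0}(\R)$ over $\Lambda G_0$ correspond to the $\Gamma$-orbits of chambers in $P_\Lambda(\R)$. By Proposition \ref{tree}, the total number of components is $m$ plus the number of orbits of walls, summed over the $m$ chosen values of $\Lambda$.

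A wall coming from a component $C$ of $G$ is $\Gamma$-invariant, and it corresponds to the unordered pair $\{C,\Lambda C^{-1}\}$. As $\Lambda$ varies, each unordered pair of components, distinct or not, occurs exactly once. This gives $m(m+1)/2$ orbits.

Walls coming from $B$ occur only for $\Lambda=\cO$. Then $B$ is a subgroup, with identity component $B_0$. The Lie algebras of $G_0$ and $B_0$ are the two eigenspaces of the real structure of $J$, so $J=G_0B_0$. Since $G_0\cap B=\Gamma$, we get $B=\Gamma B_0$, and these walls form a single orbit.

The number of connected components is therefore
$$m+\frac{m(m+1)}2+1=\frac{(m+1)(m+2)}2,$$
which is $3,3,6,15$ for $m=1,1,2,4$.
\end{proof}

\end{document}
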